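\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Denser minors of graphs with independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ac}{\operatorname{ac}}

\begin{document}

\begin{abstract}
We show that every sufficiently large graph $G$ with independence number at most two has a minor $H$ with $\chi(G)\ge |V(G)|/2$ vertices and at least
$$0.99262\cdot\binom{|V(H)|}{2}$$
edges, improving the constant $0.98688$ of Norin and Seymour. We also deduce from the recent counterexample to Hadwiger's conjecture that the constant cannot be replaced by $1-o(1)$.
\end{abstract}
\maketitle

\section{Introduction}

Graphs, and their minors, are finite and simple throughout. We write $\chi(G)$, $\alpha(G)$ and $\omega(G)$ for the chromatic, independence and clique numbers of a graph $G$. Hadwiger's conjecture~\cite{Had43} states that $K_{\chi(G)}$ is a minor of $G$. Norin and Steiner~\cite{NorSte26} recently proved it up to a constant factor, while a preprint of OpenAI~\cite{Ope26} shows that the conjecture itself is false.

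The counterexamples have $\alpha(G)\le 2$. An $n$-vertex graph with this property has $\chi(G)\ge\lceil n/2\rceil$, and has a complete minor on $\lceil n/3\rceil$ vertices by a theorem of Duchet and Meyniel~\cite{DucMey82}. In the graphs of~\cite{Ope26} every complete minor has fewer than $26n/75+2/3$ vertices.

\vskip 5pt

One can still ask how close to complete a minor on $\chi(G)$ vertices can be made. For arbitrary graphs, Hendrey, Norin, Steiner and Turcotte~\cite{HNST25} obtained edge density $\sqrt2-1-o(1)$. For graphs with $\alpha(G)\le2$, Norin and Seymour~\cite{NorSey26} found a minor on $\lceil n/2\rceil$ vertices with edge density at least $0.986882\ldots-o(1)$, and the journal version of their paper gives the same density on $\chi(G)$ vertices. To our knowledge this constant has not been improved. Our main result lowers the proportion of missing edges from about $1/76$ to less than $1/135$.

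\begin{thm}\label{t:main}
Let $G$ be a sufficiently large graph with $\alpha(G)\le 2$. Then for every positive integer $t\le\chi(G)$, and in particular for $t=\lceil |V(G)|/2\rceil$, there is a minor $H$ of $G$ with $|V(H)|=t$ and
$$|E(H)|\ge 0.99262\binom t2 .$$
\end{thm}

The improvement comes from a theorem on matchings which needs no assumption on the independence number. Two sets of vertices, for instance two edges, are \emph{anticomplete} if they are disjoint and no edge joins them. For a matching $M$, let $\ac(M)$ be the number of unordered pairs of anticomplete edges in $M$. We call $M$ \emph{connected} if $\ac(M)=0$. For $0\le z\le 2/7$ let
$$\kappa(z)=\max_{b\in[1/2,1]}\frac{(2b-1)^2}{b(b-z)^3}.$$
This function is increasing, with $\kappa(z)=1+O(z)$ and $\kappa(1/4)<2.71$.

\begin{thm}\label{t:matching}
Let $0<z\le 2/7$, and let $G$ be an $n$-vertex graph with minimum degree at least $(1-z)n$. Then $G$ has a matching $M$ with $|M|=\lfloor n/2\rfloor$ and
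$$\ac(M)\le\big(\kappa(z)z^4+o(1)\big)\binom{|M|}2 .$$
\end{thm}

This is best possible up to the factor $\kappa(z)$. Indeed, by the Chernoff bound and a union bound, with high probability every matching $M$ of size $\lfloor n/2\rfloor$ in the random graph with edge probability $1-z$ has $\ac(M)=(z^4+o(1))\binom{|M|}2$.

If $\alpha(G)\le2$ and $\omega(G)=zn\le n/4$, then contracting $M$ gives a minor in which the proportion of missing edges is at most $(1+O(z))z^4+o(1)$. The corresponding bound in~\cite{NorSey26} is $(5+O(z))z^3+o(1)$. Theorem~\ref{t:matching} similarly improves a result of Yip~\cite{Yip25} on smaller matchings; see Corollary~\ref{c:yip}.

It is natural to hope that Theorem~\ref{t:main} holds with $1-o(1)$ in place of $0.99262$, so that an approximate form of Hadwiger's conjecture would survive for these graphs. A short deduction from~\cite{Ope26} shows that this is false, even for considerably smaller minors.

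\begin{thm}\label{t:upper}
There exists $\delta>0$ such that for every sufficiently large $n$ there is an $n$-vertex graph $G$ with $\alpha(G)\le2$, every minor $H$ of which with $|V(H)|\ge 0.35n$ satisfies
$$|E(H)|\le\binom{|V(H)|}2-\delta n^2 .$$
\end{thm}

Thus the optimal constant in Theorem~\ref{t:main} is at least $0.99262$ and is strictly less than $1$. We do not determine it. Only Theorem~\ref{t:upper} depends on~\cite{Ope26}.

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:matching}}

Let us first describe the plan. Suppose that $\alpha(G)\le2$ and $|V(G)|=n$. The non-neighbours of a vertex are pairwise adjacent, so there are at most $\omega(G)$ of them. A \emph{seagull} is an induced path on three vertices. Its ends are non-adjacent, so no vertex is anticomplete to it.

The minor of Norin and Seymour is made from the vertices of a maximum clique, $\omega(G)$ seagulls, and the edges of a uniformly random matching. We keep this construction only when $\omega(G)$ is larger than about $0.2336n$. For smaller clique number we contract a perfect matching, which is random but far from uniform: it favours edges whose ends have few common non-neighbours. Such edges also underlie the bounds of Blasiak~\cite{Bla07} and Fox~\cite{Fox10} on connected matchings. The difficulty here is that every vertex must be covered. We achieve this fractionally by a duality argument, and then round.

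\vskip 10pt

In what follows $\bar G$ is the complement of $G$, and $a_+=\max(a,0)$. Asymptotic notation refers to $n\to\infty$ and is uniform in the graph and in $z$. We need two consequences of the seagull packing theorem of Chudnovsky and Seymour.

\begin{thm}[{\cite[1.3]{ChuSey12}}]\label{t:CS}
If $G$ is an $n$-vertex graph with $n$ even, $\alpha(G)\le2$ and $\omega(G)\ge n/4$, then $K_{n/2}$ is a minor of $G$.
\end{thm}

\begin{lem}[{\cite[Corollary 2.2]{NorSey26}}]\label{l:seagull}
If $G$ is a graph with $3k$ vertices, $\alpha(G)\le2$ and $\omega(G)\le k$, then $V(G)$ can be partitioned into $k$ seagulls.
\end{lem}

For $x\in\mathbb R_{\ge0}^{E(G)}$, the \emph{load} of a vertex $v$ is $\sum_{e\ni v}x_e$. We call $x$ a \emph{fractional matching} if all loads are at most one, and \emph{perfect} if they all equal one. The next lemma rounds a fractional matching while controlling pairs of edges. Rounding in two random stages is a standard device; compare~\cite{AFHRRS12}.

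\begin{lem}\label{l:round}
Let $x$ be a fractional matching in an $n$-vertex graph $G$ with $\sum_e x_e^2\le\sqrt n$, and let $m=\sum_ex_e$. Then there is a random matching $M$ in $G$ such that
\begin{description}
\item[(i)] $\Pr[e\in M]\le x_e$ for every $e\in E(G)$,
\item[(ii)] for every set $\mathcal P$ of unordered pairs of disjoint edges, the expected number of members of $\mathcal P$ contained in $M$ is at most $\sum_{\{e,f\}\in\mathcal P}x_ex_f+o(n^2)$,
\item[(iii)] $\E\big[\,\big||M|-m\big|\,\big]=o(n)$.
\end{description}
\end{lem}

\begin{proof}
Let $k=\lceil n^{1/4}\rceil$. Give each vertex a uniformly random label from $\{1,\dots,k\}\times\{0,1\}$, independently. Let $G_i$ be the bipartite graph formed by the edges whose ends have labels $(i,0)$ and $(i,1)$. Put $x'_e=2kx_e$ if $e$ lies in some $G_i$, which happens with probability $1/(2k)$, and $x'_e=0$ otherwise. Thus $\E[x'_e]=x_e$.

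Let $\ell_v$ be the load of $v$ in $x'$. The variables $x'_e$ with $e\ni v$ are independent, so $\E[\ell_v]\le1$ and $\Var[\ell_v]\le 2k\sum_{e\ni v}x_e^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:excess}
\sum_v\E[(\ell_v-1)_+]\le\sum_v\sqrt{\Var[\ell_v]}\le\Big(4kn\sum_ex_e^2\Big)^{1/2}=o(n).
\end{equation}
Let $x''_{uv}=x'_{uv}/\max(1,\ell_u,\ell_v)$. Then $x''$ is a fractional matching, and
\begin{equation}\label{e:loss}
\sum_e(x'_e-x''_e)\le\sum_v\ell_v\Big(1-\frac1{\max(1,\ell_v)}\Big)=\sum_v(\ell_v-1)_+.
\end{equation}
A fractional matching in a bipartite graph is a convex combination of matchings. So, given the labels, we can choose independent random matchings $M_i$ in $G_i$, such that $M_i$ contains each $e\in E(G_i)$ with probability $x''_e$. Let $M=M_1\cup\dots\cup M_k$. Then $\Pr[e\in M]=\E[x''_e]\le x_e$, which is (i).

If $e$ and $f$ are disjoint edges, then the probability that $e\in M_i$ and $f\in M_j$ for some $i\ne j$ is at most $\E[x'_ex'_f]=x_ex_f$. The number of pairs of edges lying in a common $M_i$ is at most the number of pairs of vertices whose labels have the same first coordinate, and the latter has expectation at most $n^2/(2k)$. This gives (ii).

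Finally, \eqref{e:excess} and \eqref{e:loss} imply $\E[|M|]\ge m-o(n)$, and (ii) applied to all pairs of disjoint edges implies $\E[|M|^2]\le m^2+o(n^2)$. Hence $\E[(|M|-m)^2]=o(n^2)$, and (iii) follows.
\end{proof}

The duality argument uses two elementary inequalities. From now on $\theta=2^{-1/3}$.

\begin{lem}\label{l:ineq}
The following hold.
\begin{description}
\item[(i)] Let $y_1,y_2\in\mathbb R$, and put $s_i=\sqrt{(y_i)_+}$, $Y=(y_1+y_2)_+/2$ and $S=(s_1+s_2)/2$. Then
$$(YS)^{2/3}\ge\theta Y+(1-\theta)s_1s_2 .$$
\item[(ii)] If $0<z\le2/7$, $1/2<b\le1$ and $0<r\le b$, then
$$\frac{(2b-1)^2\,r}{b^2\big(\theta b+(1-\theta)r-z\big)^3}\le\kappa(z).$$
\end{description}
\end{lem}

\begin{proof}
For (i), suppose first that one of the two numbers, say $y_2$, is not positive. Then $s_2=0$ and $Y\le s_1^2/2=2S^2$, so $(YS)^{2/3}\ge\theta Y$. If both are positive, let $\tau=(s_1-s_2)^2/(s_1+s_2)^2\in[0,1]$. Then $Y=S^2(1+\tau)$ and $s_1s_2=S^2(1-\tau)$. As $(1+\tau)^{2/3}$ is concave in $\tau$ and $2^{2/3}=2\theta$, we have
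$$(YS)^{2/3}=S^2(1+\tau)^{2/3}\ge S^2\big(1+(2\theta-1)\tau\big)=\theta Y+(1-\theta)s_1s_2 .$$

For (ii), denote the left side by $F(b,r)$, and note that $\theta b>z$. As a function of $r>0$, it increases up to $r_b=\frac{\theta b-z}{2(1-\theta)}$ and decreases afterwards. Let $b_0=z/(3\theta-2)$. If $b\ge b_0$, then $b\le r_b$, and so
$$F(b,r)\le F(b,b)=\frac{(2b-1)^2}{b(b-z)^3}\le\kappa(z).$$
Suppose then that $1/2<b<b_0$. Since $\theta>50/63$, we have $b_0<3/4$. Now
$$F(b,r)\le F(b,r_b)=\frac4{27(1-\theta)}\left(\frac{2b-1}{b(\theta b-z)}\right)^2 .$$
For $1/2<b\le3/4$ the derivative of the right side has the sign of $2\theta b(1-b)-z$, which is at least $3\theta/8-2/7>0$. As $r_{b_0}=b_0$, we conclude that $F(b,r)\le F(b_0,b_0)\le\kappa(z)$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lem}\label{l:main}
Let $0<z\le2/7$, and let $G$ be an $n$-vertex graph with minimum degree at least $(1-z)n$. Let $\rho$ and $c_e$, for $e\in E(G)$, be positive reals such that $\sum_{e\ni v}c_e\le\rho n$ for every vertex $v$. Then $G$ has a perfect fractional matching $x$ with
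\begin{equation}\label{e:energy}
2\sum_{e\in E(G)}c_e^2x_e^2\le\kappa(z)\rho^2 .
\end{equation}
\end{lem}

\begin{proof}
Suppose not, and let $V=V(G)$. The load vectors of the non-negative $x$ satisfying \eqref{e:energy} form a compact convex subset of $\mathbb R^V$ which does not contain the all-ones vector. Therefore there exists $y\in\mathbb R^V$ such that
\begin{equation}\label{e:sep}
\sum_{uv\in E(G)}x_{uv}(y_u+y_v)<\sum_{v\in V}y_v
\end{equation}
for every such $x$. For all $u,v\in V$, not necessarily distinct, define
$$s_v=\sqrt{(y_v)_+},\qquad Y_{uv}=\frac{(y_u+y_v)_+}2,\qquad S_{uv}=\frac{s_u+s_v}2 .$$
Let $\bar y$ and $\bar s$ be the averages of $y_v$ and $s_v$ over $V$. For a function $f$ on the edges, write $\langle f\rangle=\frac2{n^2}\sum_{e\in E(G)}f_e$.

Taking $x=0$ in \eqref{e:sep} shows that $\bar y>0$. Taking $x_e$ proportional to $Y_e/c_e^2$, scaled to give equality in \eqref{e:energy}, shows that
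$$\kappa(z)\rho^2\langle Y^2/c^2\rangle<\bar y^2 .$$
(If $Y$ vanishes on all the edges, this inequality is trivial.) Also,
$$\langle Sc\rangle=\frac1{n^2}\sum_{v\in V}s_v\sum_{e\ni v}c_e\le\rho\bar s .$$
Let $I=\langle(YS)^{2/3}\rangle$. H\"older's inequality gives $I^3\le\langle Y^2/c^2\rangle\langle Sc\rangle^2$, and hence
\begin{equation}\label{e:Iupper}
\kappa(z)I^3<\bar y^2\bar s^2 .
\end{equation}
We will contradict this by bounding $I$ from below.

Let $P=\{v\in V:y_v>0\}$ and $a=|P|/n$. Multiplying $y$ by a positive constant, we may assume that $\sum_{v\in P}y_v=an$. Define $\nu\ge0$ by $\sum_{v\notin P}y_v=-\nu n$, and let
$$b=\max(a,1-\nu),\qquad r=\bar s^2/a .$$
The Cauchy--Schwarz inequality gives $\bar s\le a$, so $0<r\le a\le b\le1$. Moreover,
\begin{equation}\label{e:ybar}
0<\bar y=a-\nu\le a+b-1\le\frac{a(2b-1)}b,
\end{equation}
where the last inequality is equivalent to $(b-a)(1-b)\ge0$. In particular $b>1/2$.

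Consider $n^{-2}\sum Y_{uv}$, with the sum taken over all $(u,v)\in V^2$. The pairs in $P^2$ contribute $a^2$. The contribution of the pairs with exactly one entry in $P$ is non-negative, and is also at least
$$\frac1{n^2}\sum_{u\in P}\sum_{v\notin P}(y_u+y_v)=a(1-a-\nu).$$
So the total is at least $ab$. Writing $\varphi_{uv}=\theta Y_{uv}+(1-\theta)s_us_v$, we obtain
$$\frac1{n^2}\sum_{(u,v)\in V^2}\varphi_{uv}\ge\theta ab+(1-\theta)ar .$$
We have $\varphi_{uv}\le(s_u^2+s_v^2)/2$, and for each $u$ there are at most $zn$ vertices $v$, including $u$ itself, with $uv\notin E(G)$. So the pairs which are not edges contribute at most $\frac zn\sum_us_u^2=za$ to the left side. By Lemma~\ref{l:ineq}(i),
\begin{equation}\label{e:Ilower}
I\ge\langle\varphi\rangle\ge a\big(\theta b+(1-\theta)r-z\big)>0 .
\end{equation}
Substituting \eqref{e:ybar}, \eqref{e:Ilower} and $\bar s^2=ar$ into \eqref{e:Iupper}, we find that
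$$\kappa(z)<\frac{(2b-1)^2\,r}{b^2\big(\theta b+(1-\theta)r-z\big)^3},$$
contrary to Lemma~\ref{l:ineq}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:matching}]
For $e\in E(G)$, let $C(e)$ be the set of vertices anticomplete to $e$. Put $\varepsilon=n^{-1/5}$ and $c_e=|C(e)|/n+\varepsilon$. A vertex $v$ has at most $zn$ non-neighbours, and each of them belongs to $C(e)$ for at most $zn$ edges $e\ni v$. Thus Lemma~\ref{l:main} applies with $\rho=z^2+\varepsilon$. Let $x$ be the perfect fractional matching that it provides.

Let $\mathcal P$ be the set of unordered pairs of anticomplete edges. An edge $e$ lies in at most $|C(e)|^2/2$ such pairs, so
$$\sum_{\{e,f\}\in\mathcal P}x_ex_f\le\sum_{\{e,f\}\in\mathcal P}\frac{x_e^2+x_f^2}2\le\frac{n^2}4\sum_ec_e^2x_e^2\le\kappa(z)\rho^2\,\frac{n^2}8 .$$
As $c_e\ge\varepsilon$, it also follows from \eqref{e:energy} that $\sum_ex_e^2=O(n^{2/5})$. Hence Lemma~\ref{l:round} applies for large $n$, with $m=n/2$, and some outcome $M$ satisfies
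\begin{equation}\label{e:M}
\ac(M)+n\Big(\frac n2-|M|\Big)\le\kappa(z)z^4\,\frac{n^2}8+o(n^2).
\end{equation}

Choose $M$ satisfying \eqref{e:M} with $|M|$ maximum, and suppose that two vertices $u,v$ are not covered by $M$. If some two uncovered vertices are adjacent, add the edge between them to $M$. Otherwise, since $\deg(u)+\deg(v)>n>2|M|$, there are at least three edges between $\{u,v\}$ and some edge of $M$, and we can replace that edge by two disjoint edges joining its ends to $u$ and $v$. In either case $|M|$ grows by one and $\ac(M)$ grows by at most $n$, so \eqref{e:M} is preserved, a contradiction. Thus $|M|=\lfloor n/2\rfloor$, as required.
\end{proof}

For clique number close to $n/4$ we use the following bound. The bound, the construction and the counting are due to Norin and Seymour~\cite{NorSey26}. Since it appears there inside a proof, we include a derivation from Lemma~\ref{l:round}. Let
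$$\beta(z)=\frac{z^3(1-4z)(5-18z+20z^2)}{(1-3z+3z^2)^2}.$$

\begin{lem}\label{l:NS}
Let $G$ be an $n$-vertex graph with $n$ even, $\alpha(G)\le2$ and $\omega(G)=zn<n/4$. Then $G$ has a minor $H$ with $|V(H)|=n/2$ and $|E(\bar H)|\le\beta(z)n^2/8+o(n^2)$.
\end{lem}

\begin{proof}
Let $Z$ be a clique of size $k=zn$, let $W=V(G)-Z$, and let $m=n/2-2k$. Let $\zeta n^2$ be the number of edges of $\bar G$ between $Z$ and $W$, so $0\le\zeta\le z^2$. There are at most $(z(1-z)-\zeta)n^2$ ordered pairs of distinct non-adjacent vertices in $W$. Consequently
$$2|E(G[W])|\ge Dn^2-n,\qquad\text{where}\quad D=(1-z)(1-2z)+\zeta\ge\frac38 .$$
Give every edge of $G[W]$ the weight $p=m/|E(G[W])|$, and all other edges weight zero. The minimum degree of $G[W]$ is at least $n-2k-1\ge2m$, so $p\le1/|W|$. We therefore have a fractional matching of total weight $m$, whose sum of squares is $mp\le1$. Note that $p\le(1-4z)/(Dn-1)$.

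Let $M$ be the random matching in $G[W]$ given by Lemma~\ref{l:round}, with edges discarded if necessary so that $|M|\le m$. It leaves $3k+2(m-|M|)$ vertices of $W$ uncovered. Partition $3k$ of them into seagulls by Lemma~\ref{l:seagull}. The branch sets of $H$ are these $k$ seagulls, the $k$ vertices of $Z$, the edges of $M$, and $m-|M|$ further vertices. Then $|V(H)|=n/2$, and
$$|E(\bar H)|\le X+\ac(M)+n(m-|M|),$$
where $X$ counts the pairs $(v,e)\in Z\times M$ with $v$ anticomplete to $e$.

The last term has expectation $o(n^2)$, and
$$\E[X]\le\frac p2\sum_{v\in Z}\deg_{\bar G}(v)^2\le\frac p2\,z\zeta n^3 .$$
To specify anticomplete edges $uu'$ and $vv'$ of $G[W]$, we may choose the non-adjacent pair $(u,v)$, then a non-neighbour $u'$ of $v$, and a non-neighbour $v'$ of $u$. Each unordered pair of anticomplete edges arises eight times, so there are at most $(z(1-z)-\zeta)z^2n^4/8$ such pairs. By Lemma~\ref{l:round}(ii),
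$$\E[|E(\bar H)|]\le z(1-4z)\,f(\zeta)\,\frac{n^2}8+o(n^2),\qquad f(\zeta)=\frac{4\zeta}D+\frac{z(1-4z)\big(z(1-z)-\zeta\big)}{D^2}.$$
Remembering that $D$ depends on $\zeta$, we have
$$D^2f'(\zeta)=4(1-z)(1-2z)-z(1-4z)\left(1+\frac{2(z(1-z)-\zeta)}D\right)\ge\frac32-\frac1{16}\cdot2>0 .$$
Thus $z(1-4z)f(\zeta)\le z(1-4z)f(z^2)=\beta(z)$, and the lemma follows.
\end{proof}

We can now combine the two constructions.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $z_0=0.2336$ and $\eta=0.0073796$. We begin with the numerical estimates. For $1/2<b\le1$, the derivative of $(2b-1)^2/(b(b-z)^3)$ with respect to $b$ has the sign of $-4b^2+(4-2z)b-z$. So the maximum defining $\kappa(z)$ is attained at
$$b=\frac{2-z+\sqrt{4-8z+z^2}}4 .$$
For $z=z_0$ this gives $b=0.811208\ldots$ and $\kappa(z_0)<2.4782$. As $z_0^4<0.00297778$, we have $\kappa(z_0)z_0^4<\eta$. Next, $\beta(z_0)=0.007362\ldots<\eta$, and for $z_0\le z<1/4$,
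$$\frac{\beta'(z)}{\beta(z)}=\frac3z-\frac4{1-4z}-\frac{18-40z}{5-18z+20z^2}+\frac{6-12z}{1-3z+3z^2}<13-60+8<0 .$$
Hence $\beta(z)<\eta$ on $[z_0,1/4]$.

We claim that every $n$-vertex graph $G$ with $\alpha(G)\le2$ has a minor $H$ with $\lceil n/2\rceil$ vertices and $|E(\bar H)|\le\eta n^2/8+o(n^2)$. If $n$ is odd we can set one vertex aside as its own branch set, at the cost of at most $n$ non-edges, so let $n$ be even. If $\omega(G)\le z_0n-1$, then $G$ has minimum degree at least $(1-z_0)n$, and we contract the matching given by Theorem~\ref{t:matching}. If $z_0n-1<\omega(G)<n/4$, we apply Lemma~\ref{l:NS} and the continuity of $\beta$. If $\omega(G)\ge n/4$, we apply Theorem~\ref{t:CS}. This proves the claim.

Fix $\eta'$ with $\eta<\eta'<0.00738$. By the claim, there is a constant $A$ such that every graph $G$ with $\alpha(G)\le2$, of any order, has a minor on $h=\lceil|V(G)|/2\rceil$ vertices with at most $\eta'\binom h2+Ah$ non-edges.

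The passage to $\chi=\chi(G)$ vertices is standard (see~\cite{PST03,NorSey26}). Take a vertex-critical induced subgraph $G'$ of $G$ with chromatic number $\chi$, and let $G_1,\dots,G_q$ be the subgraphs of $G'$ induced on the components of its complement. Each $G_i$ is vertex-critical, and the numbers $\chi_i=\chi(G_i)$ add up to $\chi$. Gallai~\cite{Gal63} proved that a vertex-critical graph with chromatic number $k$ and connected complement has at least $2k-1$ vertices. Since also $|V(G_i)|\le2\chi_i$, we have $\chi_i=\lceil|V(G_i)|/2\rceil$. All edges between different $G_i$ are present, so the minors found above in $G_1,\dots,G_q$ together form a minor of $G$ with $\chi$ vertices. Its number of non-edges is at most
$$\sum_{i=1}^q\left(\eta'\binom{\chi_i}2+A\chi_i\right)\le\eta'\binom\chi2+A\chi\le0.00738\binom\chi2,$$
as $\chi\ge|V(G)|/2$ is large. This is the case $t=\chi$. For smaller $t$, average over the $t$-vertex induced subgraphs of this minor.
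\end{proof}

Yip~\cite{Yip25} proved the following statement, for $c>4$, with $\frac1{c(c-1)^2}$ in place of $\kappa(1/c)/c^4$. The new bound is smaller throughout this range, because $\kappa(1/c)<2.71$.

\begin{cor}\label{c:yip}
Let $c\ge4$. Every graph $G$ with $\alpha(G)\le2$ and $|V(G)|\ge ct$ has a matching $M$ with $|M|=t$ and $\ac(M)\le\big(\kappa(1/c)/c^4+o(1)\big)\binom t2$, as $t\to\infty$.
\end{cor}

\begin{proof}
By a lemma of Cambie (see~\cite[Lemma 8]{Yip25}), a graph with $\alpha(G)\le2$ and at least $4t-1$ vertices has a connected matching of size $t$ or satisfies $\omega(G)\le t-1$. In the first case we are done. In the second, $G$ has minimum degree at least $(1-1/c)|V(G)|$, and we choose $t$ edges uniformly at random from the matching of Theorem~\ref{t:matching}.
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}

We use the main result of~\cite{Ope26}.

\begin{thm}[{\cite[Theorem 1.1]{Ope26}}]\label{t:counter}
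For arbitrarily large $m$ there is an $m$-vertex graph with independence number at most two in which every connected matching has fewer than $m/100$ edges.
\end{thm}

We fix one such graph and blow up its vertices into cliques, so that a single missing adjacency turns into quadratically many. Complete minors of blow-ups of this kind were studied by Fox~\cite{Fox11}.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $G_0$ be as in Theorem~\ref{t:counter} with $m\ge1000$, let $\varepsilon=1/(1000m^2)$, and let $n>7m$. Form an $n$-vertex graph $G$ by replacing each $v\in V(G_0)$ with a clique $Q_v$ of size $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$, and adding all edges between $Q_u$ and $Q_v$ whenever $uv\in E(G_0)$. Then $\alpha(G)\le2$. We show that $\delta=\varepsilon^2$ satisfies the theorem.

Let $H$ be a minor of $G$ with $t\ge0.35n$ vertices, and fix its branch sets. Call a branch set \emph{small} if it has at most two vertices. If there are $N$ small branch sets, then $n\ge N+3(t-N)$, so $N\ge0.025n$. The \emph{shadow} of a small branch set $B$ is the set of $v\in V(G_0)$ such that $Q_v$ meets $B$. It is a single vertex or an edge of $G_0$, so there are at most $m^2$ possible shadows. Call a shadow \emph{heavy} if it belongs to at least $\varepsilon n$ small branch sets. Then at least $0.024n$ small branch sets have heavy shadows.

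If two heavy shadows are anticomplete in $G_0$, then $|E(\bar H)|\ge\varepsilon^2n^2$, as desired. Suppose that no two are. Choose a maximal family of pairwise disjoint heavy shadows, and let $U$ be its union. Any two members of the family are joined by an edge, and in particular the members of size one form a clique. Pairing these up, with at most one left over, and adding the members of size two, we obtain a connected matching of $G_0$ covering at least $|U|-1$ vertices. Hence $|U|<m/50+1\le0.021m$.

By maximality every heavy shadow meets $U$. As the branch sets are disjoint, the number of small branch sets with a heavy shadow is at most
$$\sum_{v\in U}|Q_v|\le0.021(n+m)<0.024n,$$
a contradiction.
\end{proof}

\begin{thebibliography}{HNST25}

\bibitem[AFH$^+$12]{AFHRRS12}
N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski, and B.~Sudakov.
Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels.
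\emph{J. Combin. Theory Ser. A}, 119:1200--1215, 2012.

\bibitem[Bla07]{Bla07}
J.~Blasiak.
A special case of Hadwiger's conjecture.
\emph{J. Combin. Theory Ser. B}, 97:1056--1073, 2007.

\bibitem[CS12]{ChuSey12}
M.~Chudnovsky and P.~Seymour.
Packing seagulls.
\emph{Combinatorica}, 32:251--282, 2012.

\bibitem[DM82]{DucMey82}
P.~Duchet and H.~Meyniel.
On Hadwiger's number and the stability number.
In \emph{Graph Theory (Cambridge, 1981)}, North-Holland Math. Stud.~62, pages 71--73, 1982.

\bibitem[Fox10]{Fox10}
J.~Fox.
Complete minors and independence number.
\emph{SIAM J. Discrete Math.}, 24:1313--1321, 2010.

\bibitem[Fox11]{Fox11}
J.~Fox.
Constructing dense graphs with sublinear Hadwiger number.
arXiv:1108.4953, 2011.

\bibitem[Gal63]{Gal63}
T.~Gallai.
Kritische Graphen II.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:373--395, 1963.

\bibitem[Had43]{Had43}
H.~Hadwiger.
\"Uber eine Klassifikation der Streckenkomplexe.
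\emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem[HNST25]{HNST25}
K.~Hendrey, S.~Norin, R.~Steiner, and J.~Turcotte.
Finding dense minors using average degree.
\emph{J. Graph Theory}, 108:205--223, 2025.

\bibitem[NSe26]{NorSey26}
S.~Norin and P.~Seymour.
Dense minors of graphs with independence number two.
\emph{J. Combin. Theory Ser. B}, 2026. Numbered statements refer to arXiv:2206.00186 (2022).

\bibitem[NSt26]{NorSte26}
S.~Norin and R.~Steiner.
A proof of the linear Hadwiger conjecture.
arXiv:2610.05291, 2026.

\bibitem[Ope26]{Ope26}
OpenAI.
A counterexample to Hadwiger's conjecture.
Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[PST03]{PST03}
M.~D. Plummer, M.~Stiebitz, and B.~Toft.
On a special case of Hadwiger's conjecture.
\emph{Discuss. Math. Graph Theory}, 23:333--363, 2003.

\bibitem[Yip25]{Yip25}
J.~H. Yip.
Dense matchings of linear size in graphs with independence number 2.
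arXiv:2512.01401, 2025.

\end{thebibliography}

\end{document}
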